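\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\gl}{\mathrm{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}

\begin{document}

\begin{frontmatter}

\title{Symmetric products and nilpotent invariants of commuting matrices in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Vaccarino, in characteristic zero the invariants of the scheme of $n$-dimensional representations of a commutative algebra $R$ are the symmetric tensors of order $n$ over $R$. In positive characteristic this holds modulo nilpotents. We show that the nilpotents do occur: in every positive characteristic there is a normal complete intersection domain whose ring of invariants is not reduced for any $n\geq 4$. Over a suitable imperfect field the algebra can be taken regular. For $n=2$ we extend the theorem to all commutative algebras in every odd characteristic. The case of a polynomial ring in small characteristic is not decided here.
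\end{abstract}

\end{frontmatter}

\section{Introduction}
Let $\K$ be an algebraically closed field and let $R$ be a finitely generated commutative $\K$-algebra. We write
\[\pi_R:R\to\Mat(n,A_R)\]
for the universal $n$-dimensional representation of $R$ over a commutative $\K$-algebra. If $P$ is a polynomial ring in $m$ variables, then $\Spec A_P$ is the commuting scheme of $m$-tuples of $n\times n$ matrices. If $R=P/I$, then $\Spec A_R$ is the closed subscheme of the tuples which satisfy the equations in $I$.

The group $\gl=\mathrm{GL}(n,\K)$ acts on $A_R$ by conjugation. The coefficients of the characteristic polynomials of the matrices $\pi_R(r)$ generate a subalgebra $C_R\subset A_R^{\gl}$. Let $\TS^nR\subset R^{\otimes n}$ be the algebra of symmetric tensors. Restriction to diagonal representations is a homomorphism $\Delta:A_R\to R^{\otimes n}$ which sends $A_R^{\gl}$ into $\TS^nR$. In the other direction, the determinant gives a homomorphism $\alpha:\TS^nR\to A_R^{\gl}$ with $\alpha(r^{\otimes n})=\det\pi_R(r)$ and $\Delta\alpha=\mathrm{id}$.

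F.~Vaccarino \cite{v1} proved that $\alpha$ has image $C_P$ when $R=P$. As $\TS^nP\to\TS^nR$ is onto, we have for every $R$
\[A_R^{\gl}=C_R\oplus E_R,\qquad C_R\cong\TS^nR,\qquad E_R=A_R^{\gl}\cap\ker\Delta .\]
The second main theorem of \cite{v1} says that $E_P=0$ in characteristic zero and that $E_P$ consists of nilpotents in every characteristic. Both statements extend to all $R$. The first does so because $\gl$ is then linearly reductive. The second does so because every orbit closure contains a diagonal representation (see also \cite{v2}, Theorem 7).

It is natural to ask whether the nilpotents can be ruled out in positive characteristic, at least when the characteristic is large compared with $n$. We shall prove that they cannot.

\begin{thm}\label{main1}
Let $\K$ have characteristic $p>0$. There is a finitely generated $\K$-algebra $R$ such that
\begin{enumerate}
\item $R$ is a normal complete intersection domain, smooth outside a closed subset of codimension four;
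\item $E_R\neq 0$ for every $n\geq 4$.
\end{enumerate}
Thus for $n\geq4$ the ring $A_R^{\gl}$ is not reduced, it is not isomorphic to the domain $\TS^nR$, and it is not generated by coefficients of characteristic polynomials.
\end{thm}

\begin{rem}
The invariant of Theorem \ref{main1} comes from the Grassmannian of planes in $\K^4$. A twist of the Frobenius pull-back of its tangent bundle has a nonzero invariant class in $H^1$. This class gives a function which is invariant up to certain coboundaries. We choose the equations of $R$ so that they kill these coboundaries and do not kill the function.
\end{rem}

For matrices of size two the characteristic zero statement does persist.

\begin{thm}\label{main2}
Let $n=2$ and let the characteristic of $\K$ be different from two. Then $\Delta$ gives an isomorphism $A_R^{\gl}\cong\TS^2R$ for every $R$.
\end{thm}

\begin{rem}
The vanishing of $E_P$ in characteristic zero was also proved by M.~Domokos \cite{dom} and, for $m=2$, by W.~L.~Gan and V.~Ginzburg \cite{gg}. It is the case $\mathrm{GL}_n$ of a conjecture of T.-H.~Chen and B.~C.~Ng\^o \cite{cn}. In characteristic $p$, X.~Xia \cite{xia} proved that $E_P=0$ when $p$ exceeds an explicit doubly exponential function of $n$ and $m$. For $m=2$ and $p>n$ the ring $A_P$ is normal by J.~Sempliner and X.~Yang \cite{sy}, so that again $E_P=0$. Theorem \ref{main1} shows that, for $n\geq4$, no lower bound on $p$ makes the theorem true for all the quotients of polynomial rings.
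\end{rem}

\begin{rem}
We have not been able to decide whether $E_P=0$ for all $n$, $m$ and $p$. Our construction uses the singularities of $R$ in an essential way. For general $R$ we also leave open the cases $n=3$ and $n=p=2$.
\end{rem}

Section \ref{sec2} constructs the cohomology class. Section \ref{sec3} transfers functions from the Grassmannian to the commuting scheme. Section \ref{sec4} contains the proofs of the two theorems and some corollaries.

\section{Frobenius and the Grassmannian}\label{sec2}
Until \S\ref{two} the characteristic is $p>0$, and $n=4$ unless otherwise stated. Since scalars act trivially by conjugation, we can test invariance on $\SL_4=\SL(4,\K)$.

Let $X$ be the Grassmannian of planes $S\subset\K^4$. It is a smooth quadric in $\mathbb{P}^5$. Let $\mathcal{S}$ and $\mathcal{Q}$ be the tautological subbundle and quotient bundle. The tangent bundle is $T=\mathcal{S}^*\otimes\mathcal{Q}$. The cotangent bundle $\Omega$ has fibres
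\[\Omega_S=\Hom(\K^4/S,S)\subset\Mat(4,\K),\]
and the product of any two matrices in $\Omega_S$ is zero. There are $\SL_4$-equivariant isomorphisms
\[\det\mathcal{S}^*\cong\det\mathcal{Q}\cong\cO(1),\qquad T\cong\Omega(2),\qquad \det T\cong\omega_X^{-1}\cong\cO(4).\]
Let $q=p^e$ with $e\geq1$, and let $F:X\to X$ be the $e$-th power of the absolute Frobenius morphism.

\begin{lem}\label{class}
The space $H^1(X,F^*T\otimes\cO(2q-4))$ contains a nonzero $\SL_4$-invariant.
\end{lem}
\begin{pf}
The bundle is isomorphic to $F^*\Omega\otimes\cO(4q-4)$. Let $\kappa\in H^1(X,\Omega)$ be the class of a hyperplane section. It is invariant, and it is nonzero because its restriction to a line is nonzero. We have an equivariant linear map
\[\psi:H^0(X,\cO(4q-4))\to H^1(X,F^*\Omega\otimes\cO(4q-4)),\qquad s\mapsto s\,F^*\kappa .\]
Since $\SL_4$ has no nontrivial characters, it is enough to prove that $\psi$ has rank one.

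Grassmannians are Frobenius split \cite{mr}, that is, $\cO\to F_*\cO$ is a split injection. The dual of $F_*\cO$ is $F_*\omega_X^{1-q}=F_*\cO(4q-4)$, see \cite{bk}, \S1.3. Hence some global section $s$ of $\cO(4q-4)$ defines a split injection $\cO\to F_*\cO(4q-4)$. Tensoring with $\Omega$ and taking $H^1$ we find $s\,F^*\kappa\neq0$. So $\psi\neq0$.

Choose coordinates in which $X$ has equation $a_1b_1+a_2b_2+a_3b_3=0$. The class $\kappa$ comes from $\mathbb{P}^5$ and $H^1(\mathbb{P}^5,\Omega_{\mathbb{P}^5}(1))=0$, so every linear form kills $\kappa$. Therefore $a_i^q$ and $b_i^q$ kill $F^*\kappa$, and $\psi$ factors through the part of degree $4q-4$ of
\[\K[a,b]/(a_i^q,\ b_i^q,\ z_1+z_2+z_3),\qquad z_i=a_ib_i .\]
Give $a_i$ and $b_i$ opposite weights, independently for $i=1,2,3$. The weights $(k_1,k_2,k_3)$ which occur have $|k_i|<q$. Putting $d_i=q-|k_i|$, the corresponding weight space is a copy of
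\[\K[z_1,z_2,z_3]/(z_1^{d_1},z_2^{d_2},z_3^{d_3},z_1+z_2+z_3)\]
whose generator has degree $3q-d_1-d_2-d_3$. We may suppose $d_1\leq d_2\leq d_3$. This space is a quotient of $\K[z_1,z_2]/(z_1^{d_1},z_2^{d_2})$. Hence it vanishes above the degree
\[3q-d_1-d_2-d_3+2(d_1+d_2-2)=3q-4+d_1+d_2-d_3\]
and has dimension at most one in that degree. This number is at most $4q-4$, with equality only for $d_1=d_2=d_3=q$. So $\psi$ has rank at most one.\qed
\end{pf}

We now express this class in terms of polynomial functions. For a finite dimensional vector space $W$ put
\[\cP(W)=\Sym(W\otimes T),\qquad \widetilde O(W)=H^0(X,\cP(W)).\]
Thus $\widetilde O(W)$ is the graded ring of regular functions of a plane $S$ and a linear map $Y:W\to\Omega_S$. A linear map $W\to W'$ induces, by substitution, an equivariant homomorphism $\cP(W)\to\cP(W')$, which we denote by the same letter.

Let $N$ have basis $y_1,\dots,y_7$. The determinant of the four vectors $Y(y_1),\dots,Y(y_4)$ of $\Omega_S$ defines a line subbundle $\cD\cong\det T$ of $\cP(N)_4$. Write
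\[2q-4=4j+\varepsilon,\qquad d=4j+\varepsilon+q,\]
where $\varepsilon=2$ if $p$ is odd and $\varepsilon=0$ if $p=2$. The group $\mathrm{GL}(4,\K)\times(\K^*)^3$ acts on $N$: the first factor acts on the span of $y_1,\dots,y_4$ and the others rescale $y_5,y_6,y_7$. Let $\cI\subset\cP(N)_d$ be the eigenbundle of the character $\chi(\gamma,t_5,t_6,t_7)=\det(\gamma)^jt_5^{\varepsilon}t_6^q$. Then
\[\cI=\cD^j\cdot\Sym^{\varepsilon}(y_5\otimes T)\cdot\Sym^q(y_6\otimes T)\cong\cO(4j)\otimes\Sym^{\varepsilon}T\otimes\Sym^qT .\]
In a local frame of $T$ the action is given by constant matrices. So there are finitely many elements $\gamma_1,\dots,\gamma_r$ of the group such that $\cI$ is the common kernel in $\cP(N)_d$ of the operators
\[\partial_a\phi=\gamma_a\phi-\chi(\gamma_a)\phi,\qquad a=1,\dots,r.\]
Let $\sigma'$ and $\sigma''$ be the endomorphisms of $N$ which fix $y_k$ for $k\neq6$ and send $y_6$ to $y_6+y_7$ and to $y_7$ respectively. We set
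\[\partial_0\phi=\sigma'\phi-\sigma''\phi-\phi .\]
Both $\cI$ and $\partial_0\cI$ are contained in the ideal $\cD^j\cP(N)$.

\begin{lem}\label{section}
There is $u\in H^0(X,\partial_0\cI)$ such that $u\notin\partial_0H^0(X,\cI)$, while $gu-u\in\partial_0H^0(X,\cI)$ for all $g\in\SL_4$.
\end{lem}
\begin{pf}
A form of degree $q$ is additive exactly when it is a linear combination of $q$-th powers of the variables. So the kernel of $\partial_0$ on $\cI$ is
\[\mathcal{E}=\cO(4j)\otimes\Sym^{\varepsilon}T\otimes F^*T .\]
For $p$ odd we have $\Sym^2T=(\Sym^2\mathcal{S}^*\otimes\Sym^2\mathcal{Q})\oplus\cO(2)$. Hence for every $p$ the bundle of Lemma \ref{class} is an equivariant direct summand of $\mathcal{E}$, and $H^1(X,\mathcal{E})$ has a nonzero invariant.

We claim that $H^1(X,\cI)=0$. The Cauchy filtration \cite{abw} of $\Sym^kT$ has quotients $\Sym^a\mathcal{S}^*\otimes\Sym^a\mathcal{Q}\otimes\cO(2c)$ with $a+2c=k$. For a bundle $\mathcal{V}$ of rank two, $\Sym^a\mathcal{V}\otimes\Sym^b\mathcal{V}$ is filtered by the bundles $\Sym^{a+b-2i}\mathcal{V}\otimes(\det\mathcal{V})^i$ with $0\leq i\leq\min(a,b)$. Therefore $\cI$ is filtered by bundles $\Sym^a\mathcal{S}^*\otimes\Sym^b\mathcal{Q}\otimes\cO(c)$ with $a,b,c\geq0$. Each of these has the same cohomology as a dominant line bundle on the variety of complete flags. The claim follows from Kempf's vanishing theorem (\cite{jan}, II.4.5).

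The long exact sequence now gives an equivariant isomorphism
\[H^0(X,\partial_0\cI)/\partial_0H^0(X,\cI)\cong H^1(X,\mathcal{E}),\]
and we take for $u$ a representative of a nonzero invariant.\qed
\end{pf}

\section{Commuting matrices of size four}\label{sec3}
We use the following theorem of I.~Schur, proved in every characteristic by N.~Jacobson \cite{jac}. A commutative subalgebra of $\Mat(4,\K)$ has dimension at most five, and those of dimension five are the algebras $\K I_4\oplus\Omega_S$. We need a version over rings.

\begin{lem}\label{schur}
Let $B$ be a commutative $\K$-algebra. Suppose that four commuting matrices span a direct summand of rank four of $\Mat(4,B)/BI_4$. Then, together with $I_4$, they span $BI_4\oplus\Omega_S$ for a unique $S\in X(B)$. This algebra is its own centralizer.
\end{lem}
\begin{pf}
Let $Z$ be the closed subscheme of the Grassmannian of four dimensional subspaces of $\Mat(4,\K)/\K I_4$ defined by the vanishing of the commutator. The first assertion says that the morphism $X\to Z$, $S\mapsto\Omega_S$, is an isomorphism. It is bijective on closed points by Schur's theorem. It suffices to show that it is bijective on tangent spaces, for then it is a surjective closed immersion and $Z$ is smooth.

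Use $2\times2$ blocks, so that $\Omega_S$ consists of the matrices $\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)$. A tangent vector to $Z$ is a linear map $x\mapsto\left(\begin{smallmatrix}a(x)&0\\c(x)&b(x)\end{smallmatrix}\right)$, taken modulo maps with values in $\K I_4$. The vanishing of commutators to first order implies, for all $x$ and $x'$,
\begin{equation}\label{tang}
x\,c(x')=x'c(x),\qquad x\,b(x')-a(x')x=x'b(x)-a(x)x'.
\end{equation}
The tangent vectors coming from $X$ are those with $a(x)=-xt$, $b(x)=tx$ and $c=0$, where $t\in\Mat(2,\K)$. Such a vector is zero only for $t=0$.

Consider any tangent vector to $Z$. The first equation of (\ref{tang}) gives $c(x)=x\,c(I_2)$ and then $(xx'-x'x)\,c(I_2)=0$, so $c=0$. In the second equation take $x=v\xi$ and $x'=v\xi'$, where $v$ is a column and $\xi,\xi'$ are independent rows. Reducing modulo $\K v$ we get $a(v\xi)v\in\K v$.

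The linear maps $v\mapsto a_v\in\Mat(2,\K)$ with $a_vv\in\K v$ form a space of dimension four. Indeed they are the kernel of the surjection $a\mapsto\det(v,a_vv)$ from a space of dimension eight onto the binary cubics. Hence each of them is uniquely of the form $a_v=v\tau+\ell(v)I_2$, with $\tau$ a row and $\ell$ a linear form. It follows that $a(x)=-xt+\ell(x)I_2$ for some matrix $t$ and some linear form $\ell$. After subtracting a vector tangent to $X$ and a scalar valued map, we have $a=0$. Then $b$ satisfies the same equation as $c$, so $b=0$.

Finally, we may work locally on $\Spec B$ to find the centralizer. A matrix $\left(\begin{smallmatrix}a&*\\c&b\end{smallmatrix}\right)$ which commutes with $\Omega_S$ satisfies $xc=0$ and $ax=xb$ for all $x$. So $c=0$ and $a=b$ is scalar.\qed
\end{pf}

Let $O(W)$ be the coordinate ring of the scheme of linear maps $W\to\Mat(4,\K)/\K I_4$ with commutative image. Let $\mathfrak{s}$ be the space of linear forms on $\Mat(4,\K)$ which vanish on $I_4$. The graded ring $O(W)$ is generated by the evaluations $\lambda(w)$, for $\lambda\in\mathfrak{s}$ and $w\in W$. Since $\Omega$ is a subbundle of $(\Mat(4,\K)/\K I_4)\otimes\cO$, forgetting the plane $S$ is a proper morphism from the total space of $\Hom(W,\Omega)$ to $\Spec O(W)$. It induces a finite homomorphism
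\[\rho:O(W)\to\widetilde O(W)\]
which commutes with $\SL_4$ and with substitutions.

Let $\fk\subset O(N)$ be the ideal generated by the minors
\begin{equation}\label{minors}
\det\big(\lambda_i(y_k)\big)_{1\leq i,k\leq4},\qquad\lambda_i\in\mathfrak{s}.
\end{equation}
Take a second copy $N'$ of $N$. A prime will denote the copy of an object attached to $N$. Let $\fh\subset O(N\oplus N')$ be the ideal generated by $\fk$ and $\fk'$. These ideals are $\SL_4$-stable.

A linear map $N\oplus N'\to R$ induces an equivariant homomorphism $O(N\oplus N')\to A_R$, by which we regard elements of the first ring as elements of the second. For $x\in R$ we denote by $[x]\in A_R$ the $(1,1)$ entry of $\pi_R(x)$.

\begin{lem}\label{const}
There are integers $\delta$ and $j_0$, independent of $q$ and of $R$, with the following properties.
\begin{enumerate}
\item[(a)] The map $\rho$ is injective on $\fh^{\delta}$.
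\item[(b)] For $j\geq j_0$, every global section of $\cD^j\cP(N)$ belongs to $\rho(\fk^{\delta+2})$.
\item[(c)] For every $R$, every linear map $N\oplus N'\to R$ and every $x\in R$, the entries of $\pi_R(x^p)-[x^p]I_4$ are killed by $\fh^{\delta}$.
\end{enumerate}
\end{lem}
\begin{pf}
By Lemma \ref{schur} the proper morphism above is an isomorphism over the complement of the zero set of $\fh$ when $W=N\oplus N'$, and of $\fk$ when $W=N$. So the kernel and the cokernel of $\rho$ are killed by a power of $\fh$, respectively of $\fk$. By the Artin--Rees lemma, (a) holds for all large $\delta$.

It is enough to prove (c) for the single polynomial ring $R=\Sym(N\oplus N')[x]$, since it maps to every other instance. Away from the zero set of $\fh$, Lemma \ref{schur} gives $\pi_R(x)=\beta I_4+Y$ with $Y^2=0$, hence $\pi_R(x^p)=\beta^pI_4$. As $A_R$ is noetherian, (c) holds for all large $\delta$. We fix such a $\delta$.

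The forms in $\mathfrak{s}$ generate $T$, so $\fk\,\cP(N)=\cD\,\cP(N)$. By the finiteness theorem for proper morphisms (\cite{ega}, 3.3.2), the module $\bigoplus_jH^0(X,\fk^j\cP(N))$ is finitely generated over $\bigoplus_j\fk^j$. So there is $j_1$ with $H^0(X,\cD^j\cP(N))\subset\fk^{j-j_1}\widetilde O(N)$ for $j\geq j_1$. There is also $j_2$ with $\fk^{j_2}\widetilde O(N)\subset\rho(O(N))$. We take $j_0=j_1+j_2+\delta+2$.\qed
\end{pf}

\section{Invariants}\label{sec4}
From now on we fix $q$ so large that $j\geq j_0$. By Lemma \ref{const}, a global section $\phi$ of $\cI$ or of $\partial_0\cI$ has a unique lift $\tilde\phi\in\fk^{\delta+2}$. This lift is homogeneous of degree $d$.

Let $H$ be a vector space with basis $b_0,\dots,b_r$. Expanding the definitions of the $\partial_a$ we can write
\begin{equation}\label{partial}
\partial:=\sum_{a=0}^rb_a\otimes\partial_a=\sum_{\mu}h_\mu\otimes\sigma_\mu .
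\end{equation}
Here $\mu$ runs over a finite set, $h_\mu\in H$, and $\sigma_\mu$ is substitution by an endomorphism of $N$ which preserves the span of $y_1,\dots,y_4$. In particular $\sigma_\mu(\fk)\subset\fk$.

Let $\widehat H$ be the vector space obtained from $H$ by adjoining vectors $e_{\mu,i}$, for $1\leq i\leq d$, subject to the single relation
\begin{equation}\label{last}
\sum_\mu e_{\mu,d}=0 .
\end{equation}
Put $e_{\mu,0}=h_\mu$. We identify $\widehat H$ with the span of $x_1^p,\dots,x_l^p$ in a polynomial ring $\K[x]=\K[x_1,\dots,x_l]$, where $l=\dim\widehat H$. Since $\K$ is perfect, every element of $\widehat H$ is a $p$-th power.

Let $\nu=(\mu,i,k)$ run over the triples with $0\leq i<d$ and $1\leq k\leq7$. Let $P_0$ be the polynomial ring over $\K[x]$ in the variables $y_k$, $y'_k$, $c_b$, $w_{\nu b}$ and $t$, where $1\leq b\leq4$. Consider the polynomials
\[G_\nu=e_{\mu,i}\,\sigma_\mu(y_k)-e_{\mu,i+1}\,y_k'+\sum_{b=1}^4c_b^pw_{\nu b},\]
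\[G'=\sum_{b=1}^4c_b^py_b,\qquad G''=\sum_{b=1}^4c_b^py'_b .\]
The algebra of Theorem \ref{main1} is
\[R=P_0[s_\nu,s',s'']\big/\big(s_\nu^p-G_\nu,\ (s')^p-G',\ (s'')^p-G''\big).\]
The variable $t$ occurs in no equation. It serves only to pass from $n=4$ to $n>4$.

\begin{rem}
The equations $G_\nu$ work as a counter. Each of them replaces one factor by a primed one and raises $i$ by one, and (\ref{last}) applies only after $d$ steps. The use of polynomial equations as counters is familiar from E.~Mayr and A.~Meyer \cite{mm}.
\end{rem}

\begin{lem}\label{normal}
The ring $R$ is a normal complete intersection domain. It is smooth outside the locus $c_1=\dots=c_4=0$, which has codimension four.
\end{lem}
\begin{pf}
The ring $R$ is obtained from $P_0$ by adjoining $p$-th roots. So it is a complete intersection, finite and free over $P_0$, and $\Spec R\to\Spec P_0$ is a homeomorphism. For fixed $b$, the derivatives of the equations with respect to the $w_{\nu b}$, $y_b$ and $y_b'$ form a triangular matrix with diagonal entries $-c_b^p$. So $R$ is smooth where $c_b\neq0$. It is normal by Serre's criterion, and it is a domain because its spectrum is irreducible.\qed
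\end{pf}

\begin{lem}\label{count}
Let $\phi\in\fk^{\delta+2}$ be homogeneous of degree $d$. Then $\sum_{a=0}^r[b_a]\,\partial_a\phi=0$ in $A_R$.
\end{lem}
\begin{pf}
Let $\lambda\in\mathfrak{s}$ and $v\in\fh^{\delta}$. By Lemma \ref{const}(c) we have, for $x,z\in R$,
\[v\,\lambda(\pi_R(x^pz))=v\,[x^p]\,\lambda(\pi_R(z)),\qquad v\,\lambda(\pi_R(x^p))=0 .\]
Applied to $G'=(s')^p$, this gives $v\sum_b[c_b^p]\lambda(y_b)=0$ for all $\lambda$. By Cramer's rule $v\,[c_b^p]$ is killed by $\fk$. Using $G''$ we see that it is also killed by $\fk'$. Hence $\fh^{\delta+1}[c_b^p]=0$. The equations $G_\nu=s_\nu^p$ now give
\[v\,[e_{\mu,i}]\,\lambda(\sigma_\mu y_k)=v\,[e_{\mu,i+1}]\,\lambda(y_k')\qquad\mbox{for }v\in\fh^{\delta+1}.\]
Applying this to the factors of a monomial one at a time, we obtain
\begin{equation}\label{step}
v\,[e_{\mu,i}]\,\sigma_\mu(\eta)=v\,[e_{\mu,i+k}]\,\eta'
\end{equation}
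whenever $v\in\fh^{\delta+1}$, $\eta\in O(N)$ is homogeneous of degree $k$, and $i+k\leq d$.

We claim that $[h_\mu]\,\sigma_\mu(\phi)=[e_{\mu,d}]\,\phi'$. By linearity we may suppose that $\phi$ is a product of $\delta+2$ minors (\ref{minors}) and of elements of degree one. Use (\ref{step}) to replace each factor $\sigma_\mu(\eta)$ of $\sigma_\mu(\phi)$ by $\eta'$, in turn. At each stage at least $\delta+1$ of the other factors lie in $\fk$ or in $\fk'$, so their product is in $\fh^{\delta+1}$ as required. This proves the claim. The lemma follows by summing over $\mu$ and using (\ref{partial}) and (\ref{last}).\qed
\end{pf}

Let $u$ be the section of Lemma \ref{section} and put
\[f=[b_0]\,\tilde u\in A_R .\]

\begin{lem}\label{inv}
We have $f\in E_R$.
\end{lem}
\begin{pf}
Let $g\in\SL_4$ and write $gu-u=\partial_0\phi$ with $\phi\in H^0(X,\cI)$. Recall that $\partial_a\phi=0$ for $a\geq1$. The ideal $\fk^{\delta+2}$ is stable under $g$ and under all the $\partial_a$. So Lemma \ref{const}(a) gives
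\[g\tilde u-\tilde u=\partial_0\tilde\phi,\qquad\partial_a\tilde\phi=0\quad(a\geq1).\]
By Lemma \ref{count} we get $[b_0](g\tilde u-\tilde u)=0$.

Next, $g[b_0]$ is the $(1,1)$ entry of $g^{-1}\pi_R(b_0)g$. Since $b_0$ is a $p$-th power, Lemma \ref{const}(c) shows that $g[b_0]-[b_0]$ is killed by $\fh^\delta$, hence by $g\tilde u$. Therefore $gf=[b_0]\,g\tilde u=f$.

Finally, the diagonal matrices span only three dimensions modulo scalars. So $\Delta$ kills the minors (\ref{minors}), and $\Delta(f)=0$.\qed
\end{pf}

\begin{lem}\label{nonzero}
There is a four dimensional representation of $R$ over a commutative $\K$-algebra $B$ on which $t$ acts as zero and $f$ does not vanish.
\end{lem}
\begin{pf}
Write $\widetilde O=\widetilde O(N\oplus N')$. For $y\in N\oplus N'$ let $Y(y)\in\Mat(4,\widetilde O)$ be the tautological matrix. The product of any two of these is zero. Let $B=(\K[x]\otimes\widetilde O)/J$, where $J$ is generated by the entries of the matrices
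\begin{equation}\label{gens}
e_{\mu,i}\otimes Y(\sigma_\mu y_k)-e_{\mu,i+1}\otimes Y(y_k').
\end{equation}
Send $x_i$ to $x_iI_4$, send $y\in N\oplus N'$ to $Y(y)$, and send all the other generators of $R$ to zero. This is a representation of $R$ over $B$, and on it $f$ takes the value $b_0\otimes u$. We must prove that $b_0\otimes u\notin J$.

The ideal $J$ is bigraded. Its part of bidegree $(p,d)$ is spanned by the products of the entries of (\ref{gens}) with elements of $\widetilde O_{d-1}$, so it lies in $\widehat H\otimes\widetilde O_d$. We shall define a linear map
\[\Psi:\widehat H\otimes\widetilde O_d\to\big(H\otimes\widetilde O(N)_d\big)\big/\partial\,\widetilde O(N)_d\]
which kills these products.

Let $\beta_\mu:N\oplus N'\to N$ be the identity on $N$ and send $y_k'$ to $\sigma_\mu y_k$. Let $\eta\in\widetilde O_d$ be homogeneous of degree $i$ with respect to $N'$. For $h\in H$ put $\Psi(h\otimes\eta)=h\otimes\eta$ if $i=0$, and $\Psi(h\otimes\eta)=0$ otherwise. Put also
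\[\Psi(e_{\mu,i}\otimes\eta)=h_\mu\otimes\beta_\mu(\eta),\qquad\Psi(e_{\mu,i'}\otimes\eta)=0\quad(i'\neq i).\]
The two rules agree on $e_{\mu,0}=h_\mu$. They respect (\ref{last}), since for $\phi\in\widetilde O(N)_d$ they send $\sum_\mu e_{\mu,d}\otimes\phi'$ to $\partial\phi$. So $\Psi$ is well defined.

Multiply an entry of (\ref{gens}) by an element $\eta\in\widetilde O_{d-1}$ which is homogeneous with respect to $N'$. If the $N'$-degree of $\eta$ is not $i$, then $\Psi$ kills both terms. If it is $i$, their images cancel, because $\beta_\mu(y_k')=\sigma_\mu y_k$. Hence $\Psi$ vanishes on the part of $J$ of bidegree $(p,d)$.

Suppose that $\Psi(b_0\otimes u)=0$. Then $b_0\otimes u=\partial\phi$ for some $\phi\in\widetilde O(N)_d$. This means that $u=\partial_0\phi$ and $\partial_a\phi=0$ for $a\geq1$. So $\phi\in H^0(X,\cI)$, which contradicts Lemma \ref{section}.\qed
\end{pf}

\begin{pf*}{Proof of Theorem \ref{main1}}
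Part (1) is Lemma \ref{normal}. For $n=4$, Lemmas \ref{inv} and \ref{nonzero} show that $f$ is a nonzero element of $E_R$. In particular $f$ is nilpotent. Since $\K$ is algebraically closed, $f$ is invariant under the group scheme $\mathrm{GL}_4$. So it can be evaluated on any representation of $R$ in a projective module of rank four.

Let now $n>4$. Let $L$ be the coordinate ring of the space of monic polynomials of degree $n$. Let $L'$ be the coordinate ring of the space of pairs $(\chi_1,\chi_2)$ of monic polynomials of degrees $4$ and $n-4$ with invertible resultant. Multiplication of polynomials makes $L'$ \'etale over $L$, its Jacobian being the resultant up to sign. The characteristic polynomial of $\pi_R(t)$ defines a homomorphism $L\to A_R^{\gl}$. Put $A'=A_R\otimes_LL'$. By flatness
\[(A')^{\gl}=A_R^{\gl}\otimes_LL' .\]
Over $A'$ the universal representation is the direct sum of the kernels of $\chi_1(\pi_R(t))$ and $\chi_2(\pi_R(t))$. These are $R$-stable projective modules of ranks $4$ and $n-4$. Evaluating $f$ on the first one gives a nilpotent element $f_1\in(A')^{\gl}$.

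Consider the character of $R$ which sends $t$ to $1$ and the other generators to $0$. The sum of $n-4$ copies of it and of the representation of Lemma \ref{nonzero} defines a homomorphism $A'\to B$ which does not kill $f_1$. Hence $(A')^{\gl}$ is not reduced. An \'etale algebra over a reduced ring is reduced, so $A_R^{\gl}$ is not reduced. Since $A_R^{\gl}/E_R\cong\TS^nR$ is a subring of the domain $R^{\otimes n}$, we conclude that $E_R\neq0$.\qed
\end{pf*}

\begin{cor}
For $n=4$ and every $p$ there is a finite dimensional commutative local $\K$-algebra $R_1$ with $E_{R_1}\neq0$.
\end{cor}
\begin{pf}
Let $\mathfrak{m}$ be the ideal of $R$ generated by all the variables. In Lemma \ref{nonzero} divide $B$ by its elements of total degree greater than $p+d$. The value of $f$ remains nonzero, and the representation now factors through $R_1=R/\mathfrak{m}^{p+d+1}$.\qed
\end{pf}

The definitions of the Introduction make sense over any infinite field, and the formation of $E_R$ commutes with extension of the field.

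\begin{cor}
Over a field of rational functions $\K(\tau)$ in finitely many variables there is a finitely generated regular factorial domain $R_2$ with $E_{R_2}\neq0$ for all $n\geq4$.
\end{cor}
\begin{pf}
Replace each equation $s^p=G$ of $R$ by $s^p=G+\tau$, with a new indeterminate $\tau$ for each equation. Let $R_2$ be the resulting algebra over $\K(\tau)$. Eliminating the $\tau$'s shows that $R_2$ is a localization of the polynomial ring $P_0[s_\nu,s',s'']$. Over the algebraic closure of $\K(\tau)$, translating each $s$ by $\tau^{1/p}$ gives back the equations of $R$.\qed
\end{pf}

\begin{rem}
By S.~Donkin \cite{don}, the invariants of several matrices are generated by coefficients of characteristic polynomials. Hence $f$ does not extend to an invariant of arbitrary matrices. So the ideal of $\Spec A_R$ in the ring of functions on all tuples of matrices has nonzero first $\gl$-cohomology, and it has no good filtration. The existence of such a filtration is the basis of the proof in \cite{xia} for polynomial rings in large characteristic.
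\end{rem}

\begin{rem}
The quotient stack $[\Spec A_R/\gl]$ is the stack of coherent sheaves of length $n$ on $\Spec R$. Its adequate moduli space in the sense of J.~Alper \cite{alp} is $\Spec A_R^{\gl}$. By Theorem \ref{main1}, the support morphism from this stack to the symmetric product (see \cite{fr}) need not be an adequate moduli space in positive characteristic, even for a normal variety.
\end{rem}

\subsection{Matrices of size two}\label{two}
Here $n=2$, the characteristic of $\K$ is not two, and $R$ is arbitrary.

Write $R\otimes R=\Gamma\oplus\Lambda$, where $\Gamma=\TS^2R$ and $\Lambda$ is the $\Gamma$-module of skew tensors. For $x\in R$ put $x^{\pm}=(x\otimes1\pm1\otimes x)/2$. Let $\Sigma=\K[a,b,c]$ be the coordinate ring of the traceless matrices $Z=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. Then $Z^2=\theta I_2$ with $\theta=a^2+bc$, and $\Sigma^{\gl}=\K[\theta]$. The coordinate ring of $\Mat(2,\K)$ has a good filtration \cite{don} and contains $\Sigma$ as a direct summand. So $H^1(\gl,\Sigma)=0$.

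We denote by $\circ$ the product of $\Sym_\Gamma\Lambda$, and by juxtaposition that of $R\otimes R$. Since $(l_1l_2)l_3=(l_1l_3)l_2$ in $\Lambda$, the rule
\[\mu(l_1\circ\dots\circ l_k)=(l_1l_2)\,l_3\circ\dots\circ l_k\]
defines a map $\mu:\Sym^k_\Gamma\Lambda\to\Sym^{k-2}_\Gamma\Lambda$ for $k\geq2$. Consider the ring $U=\bigoplus_{k\geq0}\Sym_\Gamma^k\Lambda\otimes_{\K}\Sigma_k$, on which $\gl$ acts through $\Sigma$. The equivariant map
\begin{equation}\label{rel}
\bigoplus_{k\geq2}\Sym^k_\Gamma\Lambda\otimes\Sigma_{k-2}\to U,\qquad\omega\otimes s\mapsto\omega\otimes\theta s-\mu(\omega)\otimes s,
\end{equation}
is injective, as one sees from the components of highest degree. Its image is an ideal, because $\mu(\omega\circ\omega')=\mu(\omega)\circ\omega'$. Let $\overline U$ be the quotient ring.

\begin{lem}\label{retract}
There are equivariant homomorphisms $A_R\to\overline U\to A_R$ whose composition is the identity. The second one restricts to $\alpha$ on $\Gamma$.
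\end{lem}
\begin{pf}
We have $(xy)^+=x^+y^++x^-y^-$ and $(xy)^-=x^+y^-+x^-y^+$. Hence $x\mapsto x^+I_2+x^-\otimes Z$ is a representation of $R$ over $\overline U$. This gives the first homomorphism.

For a $2\times2$ matrix $M$ put $M^*=\mathrm{tr}(M)I_2-M$. The map $M\mapsto M^*$ is an anti-involution. So $\Pi(x\otimes y)=\pi_R(x)\pi_R(y)^*$ defines a homomorphism $\Pi:R\otimes R\to\Mat(2,A_R)$, and it turns the exchange of factors into $*$. Therefore $\Pi$ sends $\Gamma$ to scalars and $\Lambda$ to commuting traceless matrices. On $\Gamma$ it agrees with $\alpha$, since $\Gamma$ is spanned by the tensors $x\otimes x$ and $MM^*=\det(M)I_2$.

If two traceless matrices with coordinates $(a,b,c)$ and $(a',b',c')$ commute, then $ab'=a'b$, $ac'=a'c$ and $bc'=b'c$, and their product is $(aa'+bc')I_2$. The three equalities show that
\[l_1\circ\dots\circ l_k\otimes\lambda_1\cdots\lambda_k\mapsto\prod_{i=1}^k\lambda_i(\Pi(l_i)),\qquad\lambda_i\in\Sigma_1,\]
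is a well defined homomorphism of $\Gamma$-algebras $U\to A_R$. The formula for the product shows that it kills the image of (\ref{rel}). It sends $x^+I_2+x^-\otimes Z$ to $\Pi(x\otimes1)=\pi_R(x)$, so the composition is the identity.\qed
\end{pf}

\begin{pf*}{Proof of Theorem \ref{main2}}
The source of the injection (\ref{rel}) is a direct sum of copies of the modules $\Sigma_k$, so its first cohomology vanishes. Hence $\overline U^{\gl}$ is the image of
\[U^{\gl}=\bigoplus_{i\geq0}\Sym_\Gamma^{2i}\Lambda\otimes\theta^i .\]
In $\overline U$ we have $\omega\otimes\theta^i=\mu^i(\omega)$, so $\overline U^{\gl}$ is the image of $\Gamma$. By Lemma \ref{retract} we get $A_R^{\gl}=\alpha(\Gamma)$. The theorem follows from $\Delta\alpha=\mathrm{id}$.\qed
\end{pf*}

\end{document}
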